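\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\OKh}{\overline{OKh}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}

\title{Odd Khovanov homology for links in connected sums of $S^2\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
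We extend odd Khovanov homology to links in $\#^r(S^2\times S^1)$. The extension is defined over the integers, depends on a choice of branched double cover, and is invariant under all orientation-preserving diffeomorphisms. It is the Hochschild homology of a reduced version of the odd arc algebras. We also show that the direct odd analogs of the constructions of Rozansky and Willis, by unreduced Hochschild homology and by infinite twists, can be computed from our theory and are not link invariants. Finally, replacing the cover by a generic character gives a finite-dimensional homology for links in $S^2\times S^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Khovanov homology is computed from a planar diagram, so it is at first an invariant of links in $S^3$ only. Rozansky \cite{Roz} carried it to $S^2\times S^1$. He cut a link along a sphere and took the Hochschild homology of Khovanov's arc algebra \cite{Kho} with coefficients in the bimodule of the resulting tangle. He also showed that this homology is approximated by the Khovanov homology of the links in $S^3$ obtained by inserting many full twists. Willis \cite{Wil} used the second description to define an invariant of links in
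\[
M_r:=\#^r(S^2\times S^1).
\]
\emph{Rozansky-Willis homology} has since been used to extend Rasmussen's invariant \cite{MMSW} and as an input for invariants of $4$-manifolds \cite{RSWWZ}.

We consider the same problem for the \emph{odd Khovanov homology} of Ozsv\'ath, Rasmussen, and Szab\'o \cite{ORS}. There is an algebraic difficulty: the odd arc algebras of Naisse and Vaz \cite{NV}, which underlie the tangle theory of Naisse and Putyra \cite{NP}, are only quasi-associative. Spyropoulos \cite{Spy} defined Hochschild homology for such algebras. He asked whether it computes the stable odd homology of torus links, and whether it leads to an odd invariant of links in $S^2\times S^1$. He considered the existence of the invariant doubtful, because the corresponding construction fails for Khovanov spectra \cite{SW}. There is also a topological difficulty. In $S^2\times S^1$ a strand can be swept around the back of a sphere, and Migdail and Wehrli \cite{MW1} found that odd cobordism maps are not invariant under the analogous motion in $S^3$.

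We show that the odd invariant exists, provided that two changes are made. The arc algebra must be replaced by a reduced version, which needs no basepoint, and the link must come with a branched double cover.

It is convenient to allow more general coefficients. Let $\Bbbk$ be a commutative ring. A \emph{branched character} of a link $L\subset M_r$ is a homomorphism $\xi:H_1(M_r\setminus L)\to\Bbbk^\times$ sending every meridian to $-1$. For $\Bbbk=\Z$, these correspond to the double covers of $M_r$ branched along $L$. Such covers exist exactly when $[L]=0$ in $H_1(M_r;\Z/2)$, which is also the hypothesis of the even theory. All links in this paper are nonempty and satisfy this hypothesis.

\begin{theorem}[Odd Khovanov homology in $\#^r(S^2\times S^1)$]
\label{thm1}
To a link $L\subset M_r$ with a branched character $\xi$ one can associate a bigraded $\Bbbk$-module $\OKh(L,\xi)$ with the following properties.
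\begin{enumerate}
\item Up to isomorphism and an overall grading shift, $\OKh(L,\xi)$ depends only on the orientation-preserving diffeomorphism type of $(M_r,L,\xi)$. If $L$ is oriented and $[L]=0$ in $H_1(M_r;\Z)$, there is no shift.
\item If $r=0$, it is the reduced odd Khovanov homology of $L$. More generally, if $L$ meets each of the $r$ standard spheres in two points, it is a shift of the reduced odd Khovanov homology of the link in $S^3$ obtained by cutting along the spheres and capping off.
\item A crossing and its two smoothings are related by a long exact sequence.
\end{enumerate}
\end{theorem}

The dependence on the cover is real: the two covers branched along four fibers of $S^2\times S^1$ have different homologies (Example \ref{eg:four}). One can still obtain an invariant of $L$ alone, by using the tautological character with values in
\[
\Bbbk=\Z[H_1(M_r\setminus L)]\big/(\text{meridians}=-1),
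\]
which is a Laurent polynomial ring in $r$ variables.

Next we compare this theory with the direct analogs of the even constructions. Take a link diagram in $S^2$ with $r$ disjoint boxes, each crossed by a positive even number of parallel strands. Zero surgery on circles around the boxes produces a link $L\subset M_r$, and the diagram determines an integral branched character $\xi$. Let $L_m\subset S^3$ be the result of inserting $m$ right-handed full twists in every box. Our conventions for the diagram and the gradings are given in Subsection \ref{ss:twists}.

\begin{theorem}[Infinite twists and unreduced Hochschild homology]
\label{thm2}
The complex $C$ computing $\OKh(L,\xi)$ carries an action of an exterior algebra $\Lambda_r=\Lambda[\gamma_1,\dots,\gamma_r]$. There is a constant $N$ such that, up to a quantum grading shift,
\[
\OKh^{\,i}(L_m)\cong H^i\big(C\Lo_{\Lambda_r}\Z\big)\qquad\text{for all } i>N-2m.
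\]
Moreover, the following hold.
\begin{enumerate}
\item For $r=1$, the stable unreduced odd Khovanov homology of the $L_m$ is the Hochschild homology of the unreduced algebra $\widehat A$ of Subsection \ref{ss:twists}, with coefficients in the bimodule of the tangle.
\item The Rozansky-Willis homology of $L$ over $\Z/2$ is two shifted copies of $H(C\Lo_{\Lambda_r}\Z/2)$.
\item The stable groups are not invariants of $L$, or of $(L,\xi)$, even over $\mathbb{Q}$.
\end{enumerate}
\end{theorem}

Part (1), applied to the identity tangle, is the odd form of Rozansky's formula for torus links. Part (3) shows that the doubt expressed in \cite{Spy} was justified for the direct analog. The operators $\gamma_i$ record the position of certain curves in $M_r\setminus L$. Sweeping a strand around a sphere changes them, while Theorem \ref{thm1} says that it does not change the homology of $C$.

Like Rozansky-Willis homology, our invariant is in general supported in infinitely many degrees. In $S^2\times S^1$, a generic character removes this feature.

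\begin{theorem}[Generic characters give finite rank]
\label{thm3}
Let $L\subset S^2\times S^1$, let $\Bbbk$ be a field, and let $\xi$ be a branched character with infinite image. Then $\OKh(L,\xi)$ is finite-dimensional.
\end{theorem}

The key step toward Theorem \ref{thm1} is a rigidity statement (Proposition \ref{prop:aut}). Up to inner automorphisms, the reduced arc algebra has only two graded automorphisms fixing its idempotents: the identity and the parity involution. Sweeping a strand around a sphere must therefore act by one of these. A computation with Dehn colorings shows that parity occurs exactly when the branched cover changes.

Several ingredients come from earlier work. The overall strategy, and the analysis of twists by through-degree, follow \cite{Roz,Wil}. We control signs by working with Tait graphs. Descriptions of odd Khovanov homology by graphs go back to Bloom \cite{Blo} and Dancso-Licata \cite{DL}, and our maps between exterior algebras are of the kind used by Frohman and Nicas \cite{FN}. Naisse and Vaz \cite{NV} already showed that the odd arc algebra can be twisted into an associative one. We build our own associative model, because we need it on all planar surfaces and with no basepoint. Reduced even arc algebras in characteristic two were studied by Cohen \cite{Coh1}. The action of colorings on odd Khovanov homology is due to Migdail and Wehrli \cite{MW2}. Twisting Hochschild homology by the grading is due to Beliakova, Putyra, and Wehrli \cite{BPW}, and the vanishing behind Theorem \ref{thm3} has an even counterpart in \cite{BHPW}.

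\subsection*{Further investigations}

We leave three questions open. First, we prove invariance up to isomorphism, and do not address functoriality for cobordisms in $M_r\times I$. Second, we treat only the odd theory and not the unified theory of \cite{NP,Spy}. We also do not identify our Hochschild complex with the quasi-associative one of \cite{Spy}; none of our proofs uses such a comparison. Third, the role of the cover suggests a spectral sequence to a Floer-theoretic invariant of that cover. For the even theory over $\Z/2$, see \cite{Coh2}.

\subsection*{Organization of the paper}

Section \ref{s:algebra} defines the reduced arc algebras and determines their automorphisms. Section \ref{s:tangles} associates complexes to tangles in planar surfaces and computes the effect of sweeping a strand around a sphere. Section \ref{s:invariant} defines the invariant and proves Theorem \ref{thm1}. Section \ref{s:twists} proves Theorems \ref{thm2} and \ref{thm3}.

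\section{Reduced odd arc algebras}
\label{s:algebra}

In Subsection \ref{ss:graphs} we attach exterior algebras to graphs, and in Subsection \ref{ss:algebras} we assemble them into arc algebras and modules. Subsection \ref{ss:aut} contains the rigidity statement.

All groups are graded by a homological degree $h$ and a \emph{weight} $w$. The \emph{parity} of an element is $h+w$, and tensor factors and operators are always permuted with the Koszul sign for this parity. Differentials have $(h,w)=(1,0)$. A \emph{shift} is the tensor product with a free bigraded group of rank one. We work over $\Z$ until Section \ref{s:invariant}.

\subsection{State spaces of graphs}
\label{ss:graphs}

\begin{definition}
The \emph{state space} of a finite nonempty graph $X$ is the exterior algebra
\[
\F(X):=\Lambda\big(\widetilde H_0(X)\oplus H_1(X)\big),
\]
where $\widetilde H_0(X)$ has weight $1$ and $H_1(X)$ has weight $-1$.
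\end{definition}

A continuous map $\phi$ of graphs induces a ring homomorphism $\phi_*$, which we often omit from the notation. Let $e$ be an oriented edge of $X$. It has a boundary $\partial e\in\widetilde H_0(X\setminus e)$, and the cochain dual to $e$ extends to an odd derivation $e^\vee$ of $\F(X)$. We call $e$ a \emph{bridge} if it lies on no cycle. Then $e^\vee=0$ if $e$ is a bridge, and $\partial e=0$ if it is not. Define
\[
i_e:\F(X\setminus e)\to\F(X),\qquad j_e:\F(X)\to\F(X\setminus e)
\]
as follows. The map $i_e$ is induced by inclusion. If $e$ is a bridge, then $i_e$ is onto with kernel the ideal $(\partial e)$, and we put $j_e(i_ex):=\partial e\wedge x$. Otherwise $i_e$ is injective, its image contains the image of $e^\vee$, and we put $j_e:=e^\vee$. Thus $i_e$ has weight $0$ and $j_e$ has weight $1$. Reversing $e$ changes the sign of $j_e$.

\begin{lemma}
\label{lem:basic}
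The following relations hold.
\begin{enumerate}[label=(\roman*)]
\item $j_ei_e=\partial e\wedge(-)$ and $i_ej_e=e^\vee$.
\item $j_ej_f=-j_fj_e$ for $e\ne f$.
\item If $\phi:X\to Y$ takes the open edge $e$ to the open edge $e'$ by an orientation-preserving homeomorphism, and takes $X\setminus e$ into $Y\setminus e'$, then $j_{e'}\phi_*=\phi_*j_e$. In particular, $j_e$ commutes with $i_f$.
\item $j_e(x\wedge i_ey)=j_e(x)\wedge y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iv) follow from the definitions. Part (iii) is clear when $e$ and $e'$ are both bridges or both not. The remaining case is that $e$ is a bridge and $e'$ is not, and then both sides vanish.

For (ii), suppose first that deleting either edge does not change whether the other is a bridge. Then each map is a multiplication by an element of $\widetilde H_0$ or a contraction on $H_1$, and these anticommute. Otherwise $\{e,f\}$ is a minimal cut. Orient the edges so that $e^\vee=f^\vee$ on $H_1(X)$. Then $\partial e+\partial f=0$ in $\widetilde H_0(X\setminus\{e,f\})$, and the two composites are $\partial f\wedge e^\vee(-)$ and $\partial e\wedge f^\vee(-)$.
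\end{proof}

\subsection{Algebras, modules, and gluing}
\label{ss:algebras}

A \emph{marked circle} is a circle with $2n\geq2$ marked points, whose complementary arcs are colored alternately black and white. Write $[n]$ for the set of black arcs, regarded as a graph with no edges, and put $B:=\widetilde H_0([n])$.

A \emph{cap} is a forest with vertex set $[n]$ whose edges are noncrossing chords in a disc. Thickening a cap gives the black part of a crossingless matching of the marked points. Every matching arises in this way, and two caps give the same matching exactly when they have the same components. We write $o$ for the cap with no edges, and $|a|$ for the number of edges of $a$. After ordering and orienting these edges, let $j_a$ be the composite of the maps $j_e$ for $e\in a$. Let $\delta_a$ be a symbol of weight $|a|$, which changes sign together with $j_a$ when the ordering or orientations are changed.

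If $X$ and $Y$ are graphs whose vertex sets contain $[n]$, we write $X\cup Y$ for the result of gluing them along $[n]$. In particular, $a\cup a$ contains two copies of each edge of $a$. Define the \emph{contraction}
\[
\mu:\ \delta_a\otimes\F(X\cup a)\otimes\F(a\cup Y)\to\F(X\cup Y),\qquad \mu(\delta_a\otimes x\otimes y):=j_a(x\wedge y),
\]
where the product is taken in $\F(X\cup a\cup Y)$. This map preserves weight, and it is symmetric in $x$ and $y$. By Lemma \ref{lem:basic}, it commutes, in the Koszul sense, with $i_e$ and $j_e$ for every edge $e$ of $X$ or $Y$.

Contractions also commute with each other. Let $Y$ have two sets of boundary vertices, possibly equal, and take $x\in\F(X\cup a)$, $y\in\F(a\cup Y\cup b)$, and $z\in\F(b\cup W)$. By (iii) and (iv) of Lemma \ref{lem:basic},
\[
j_b\big(j_a(x\wedge y)\wedge z\big)=j_bj_a(x\wedge y\wedge z),\qquad
j_a\big(x\wedge j_b(y\wedge z)\big)=(-1)^{|b|w(x)}j_aj_b(x\wedge y\wedge z).
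\]
By (ii), these differ by $(-1)^{|b|(|a|+w(x))}$, which is the Koszul sign for moving $\delta_b$ past $\delta_a\otimes x$. Hence all of the following structures are associative.

\begin{definition}
The \emph{reduced odd arc algebra} of the marked circle is
\[
A=A_n:=\bigoplus_{a,b}\F(a\cup b)\,\delta_b,
\]
summed over all caps, with product given by contracting the middle cap. A graph $X$ containing $[n]$ gives a left $A$-module $\F_X:=\bigoplus_a\F(a\cup X)$ and a right $A$-module $\F_X\delta:=\bigoplus_a\F(X\cup a)\delta_a$. We write $P_a:=\F_a$. Finally, $\Delta:=\bigoplus_{a,b}\F(a\cup b)\delta_a\delta_b$ is a right $A\otimes A$-module.
\end{definition}

The algebra depends only on the marked circle. In particular, it does not depend on an orientation or a basepoint. Note that $A_1=\Z$.

\begin{proposition}
\label{prop:glue}
The algebra $A$ has a unit $\sum_a1_a$, where $1_a\in\F(a\cup a)\delta_a$ is idempotent, and $P_a$ is a shift of $A1_a$. If $X$ and $Y$ are embedded in discs bounded by the marked circle, then $\F_X$ and $\F_Y$ are finite sums of shifts of modules $P_a$, and contraction induces isomorphisms
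\[
\Delta\otimes_{A\otimes A}(\F_X\otimes\F_Y)\cong\F_X\delta\otimes_A\F_Y\cong\F(X\cup Y).
\]
\end{proposition}

\begin{proof}
Let $a'$ be a second copy of $a$. The cycles $e-e'$ form a basis of $H_1(a\cup a')$; let $u$ be their product. Given $x\in\F(a'\cup X)$, let $\bar x\in\F(a\cup X)$ be the corresponding element. In $\F(a\cup a'\cup X)$ the elements $x$ and $\bar x$ agree modulo the classes $e-e'$, so $u\wedge x=u\wedge\bar x$. Therefore
\[
j_{a'}(u\wedge x)=j_{a'}(u)\wedge\bar x=\pm\bar x,
\]
with a sign independent of $x$. The same computation applies on the right. So $1_a:=\pm u\delta_a$ acts as the identity on each summand labeled $a$. This proves the first statement, and the gluing formula when $X$ and $Y$ are caps.

A graph in the disc is homotopy equivalent, relative to $[n]$, to a cap with some loops and isolated vertices added. By Lemma \ref{lem:basic}(iii), a homotopy equivalence induces a module isomorphism compatible with contraction. A loop $e$ tensors all state spaces with $\Lambda[e]$. An isolated vertex $v$ tensors them with $\Lambda[v-y]$, for any fixed $y\in[n]$. These factors are compatible with contraction by Lemma \ref{lem:basic}(iv).
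\end{proof}

\subsection{Automorphisms}
\label{ss:aut}

The module $P_b$ has odd endomorphisms $y\wedge(-)$ for $y\in B$, and $e^\vee$ for $e\in b$. We call these \emph{dots}. If $a'=a\setminus e$, there are also module maps $i_e:P_{a'}\to P_a$ and $j_e:P_a\to P_{a'}$. Let $i_a:P_o\to P_a$ be the map induced by inclusion.

\begin{lemma}
\label{lem:hom}
The lowest-weight part of $\Hom_A(P_a,P_b)$ has rank one, and it generates $\Hom_A(P_a,P_b)$ under composition with dots. Each of $i_e$, $j_e$, and $i_a$ generates the lowest-weight part of its Hom group.
\end{lemma}

\begin{proof}
Evaluation at $1_a$ identifies $\Hom_A(P_a,P_b)$ with a shift of $\F(a\cup b)$, whose lowest-weight part is $\Lambda^{\mathrm{top}}H_1(a\cup b)$. The group $\widetilde H_0(a\cup b)$ is a quotient of $B$. Since $a$ is a forest, the classes $e^\vee$ for $e\in b$ span $H^1(a\cup b)$. This proves the first claim. Each of the three listed maps sends the generator of $\Lambda^{\mathrm{top}}H_1$ representing the unit to a generator of $\Lambda^{\mathrm{top}}H_1$.
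\end{proof}

For a unit $t$, write $t^w$ for the automorphism that multiplies elements of weight $p$ by $t^p$.

\begin{proposition}
\label{prop:aut}
Let $\Phi$ be a weight-preserving automorphism of $A$ fixing every $1_a$. After composing with conjugation by an element $\sum_a\pm1_a$, it equals $\varepsilon^w$ for a sign $\varepsilon$.
\end{proposition}

\begin{proof}
We regard $\Phi$ as acting on the groups $\Hom_A(P_a,P_b)$. The weight of a module map differs from that of the corresponding algebra element by $\pm(|a|-|b|)$, so the two meanings of $\varepsilon^w$ differ by a conjugation of the allowed kind.

Each lowest-weight generator is an eigenvector with eigenvalue $\pm1$. Conjugate so that $\Phi(i_a)=i_a$ for all $a$. If $a'=a\setminus e$, then $i_ei_{a'}=i_a$, so $\Phi(i_e)=i_e$. Write $\Phi(j_e)=\varepsilon(a,e)j_e$.

Taking $a$ to be a single chord, we see that every difference $y-y'$ of two vertices is an eigenvector in $B\subset\Lambda B=\mathrm{End}(P_o)$. Since $(y-y')+(y'-y'')=y-y''$, the eigenvalues all equal one sign $\varepsilon$. For general $a$, we have $j_ei_ei_{a'}=i_{a'}\circ(\partial e\wedge -)\ne0$. Hence $\varepsilon(a,e)=\varepsilon$.

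The dot $e^\vee$ is $i_ej_e$. The remaining dots on $P_b$ are spanned by the operators $\partial e\wedge(-)=j_ei_e$, where $e$ joins consecutive black arcs in different components of $b$; such a chord can always be added to $b$. So $\Phi$ multiplies every dot by $\varepsilon$.

Finally, let $g:P_a\to P_b$ be a lowest-weight generator. The composite $i_bj_a$ is nonzero, since it takes the class representing $1_a$ to $\pm1$. The map $\Phi$ acts on it by $\varepsilon^w$. By Lemma \ref{lem:hom}, it is the product of $g$ and a polynomial in dots. Hence $\Phi$ acts on $g$ by $\varepsilon^w$, and therefore on all of $\Hom_A(P_a,P_b)$.
\end{proof}

\section{Tangles in planar surfaces}
\label{s:tangles}

We define the complex of a tangle in Subsection \ref{ss:complex}, and identify it with the reduced odd Khovanov complex for links in $S^3$. Subsection \ref{ss:reid} proves Reidemeister invariance. Subsection \ref{ss:wraps} treats the moves which are special to $S^2\times S^1$.

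\subsection{The complex of a colored diagram}
\label{ss:complex}

A \emph{colored diagram} on an oriented surface is a nonempty tangle diagram with a checkerboard coloring. Let $T$ be a colored diagram on a compact connected planar surface $Q$, meeting every component of $\partial Q$. Each boundary component $c$ is then a marked circle, with an algebra $A_c$.

Choose a spine for each black region, containing one vertex on each of its boundary arcs. Add an oriented edge through each crossing, joining the spines of the two black corners. This is the \emph{Tait graph} of $T$. By Lemma \ref{lem:basic}(iii), the choice of spines will not matter.

Each smoothing of a crossing either joins its black corners or separates them. Accordingly, we keep or delete its edge. Call the edge \emph{additive} if it is present in the $1$-smoothing, and \emph{subtractive} if it is present in the $0$-smoothing. For a set $I$ of crossings, let $G_I$ be the graph of the state with $1$-smoothings exactly at $I$. It is homotopy equivalent to the black part of that state.

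For each crossing $e$, introduce a symbol $\theta_e$ and a map $f_e$:
\[
\begin{array}{lll}
e\text{ additive}: & \deg\theta_e=(1,0), & f_e=i_e,\\
e\text{ subtractive}: & \deg\theta_e=(1,-1), & f_e=j_e.
\end{array}
\]
The symbols commute by the Koszul rule and have square zero. Let $\theta_I$ be the product of the $\theta_e$ for $e\in I$.

\begin{definition}
If $Q$ has $p$ boundary components, the complex of $T$ is
\[
\K(T):=\bigoplus_{a_1,\dots,a_p}\ \bigoplus_I\ \theta_I\otimes\F(G_I\cup a_1\cup\dots\cup a_p),\qquad d:=\sum_e\theta_e\otimes f_e,
\]
where $a_1,\dots,a_p$ are caps on the boundary components.
\end{definition}

The summands of $d$ have degree $(1,0)$, and they anticommute by Lemma \ref{lem:basic}. Contraction makes $\K(T)$ a complex of left modules over $\bigotimes_cA_c$. Appending $\delta$ turns any one of these actions into a right action.

Now fix one boundary component $c$. With caps on the others, every $G_I$ is a graph in a disc. So Proposition \ref{prop:glue} shows that $\K(T)$ is a bounded complex of projective $A_c$-modules. It also shows that, when two different planar surfaces are glued along $c$,
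\begin{equation}
\label{eq:glue}
\Delta_c\otimes_{A_c\otimes A_c}\big(\K(T)\otimes\K(T')\big)\cong\K(T)\delta\otimes_{A_c}\K(T')\cong\K(T\cup T')
\end{equation}
as complexes of modules over the remaining algebras.

If $T$ is oriented and has $n_\pm$ positive and negative crossings, its \emph{normalized gradings} are
\begin{equation}
\label{eq:grading}
h-n_-\qquad\text{and}\qquad q:=-2w+\chi(G_\emptyset)+n_+-2n_-.
\end{equation}
For a diagram on a closed surface $\Sigma$, we also subtract $\chi(\Sigma)/2$ from $q$.

\begin{proposition}
\label{prop:ORS}
For a colored diagram $D$ on $S^2$, the complex $\K(D)$ is isomorphic to a reduced odd Khovanov complex of $D$.
\end{proposition}

\begin{proof}
Recall the construction of \cite{ORS}. Let $V_I$ be the group of integer combinations of circles of the state $I$ with coefficient sum zero. The reduced chain group is $\bigoplus_I\Lambda V_I$. A merge acts by the natural projection. A split acts by left multiplication by the difference of the two new circles, ordered by an arrow at the crossing. These maps are multiplied by signs chosen so that $d^2=0$.

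This leaves the \emph{ladybug} faces unconstrained. These are the faces in which two crossing arcs lie on opposite sides of one circle and have interleaved endpoints. They have two types, $X$ and $Y$, which are exchanged by reversing either arrow. The product of the four signs is required to take one value on all faces of type $X$ and the opposite value on all faces of type $Y$. Both choices give the same homology \cite{ORS}; see also \cite[Theorem 2]{MW1}.

Send each circle to the pair consisting of its adjacent black region and its adjacent white region. The adjacency graph of the regions is a tree, so by Alexander duality this identifies $V_I$ with $\widetilde H_0(G_I)\oplus H^1(G_I)$. This group acts on $\F(G_I)$ by multiplication and contraction. Choose a generator $\omega_I$ of $\Lambda^{\mathrm{top}}H_1(G_I)$. Then
\[
\Psi_I:\Lambda V_I\to\F(G_I),\qquad \Psi_I(x):=(-1)^{b_1(G_I)\deg x}\,x\cdot\omega_I
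\]
is an isomorphism. Under these isomorphisms and up to an overall sign, $i_e$ for a bridge and $j_e$ for a non-bridge become merges. Likewise, $j_e$ for a bridge becomes the split by $\partial e$, and $i_e$ for a non-bridge becomes the split by $e^\vee$. Orient each edge so that this class is the one specified by the arrow. This rule is local at the crossing.

Since $d^2=0$, and both composites are nonzero on every face other than a ladybug, only the ladybug signs need to be checked. In such a face, one edge $e$ is a subtractive bridge, and the other edge $f$ is additive and completes a cycle $z$ through $e$. Normalize $f^\vee(z)=1$, and put $\eta:=e^\vee(z)=\pm1$. Let $\omega$ be the top class in the initial state, of degree $b$. Use $z\wedge\omega$ as the top class in the state containing both edges, and $\omega$ in the other states.

Along the path which first deletes $e$, the two signs are $(-1)^b$ and $1$. Along the other path, they are $(-1)^{b+1}$ and $\eta$. The symbols $\theta$ contribute $-1$, so the product around the face is $\eta$. This number depends only on the colored ladybug with its arrows, up to orientation-preserving homeomorphism of $S^2$. There are two such configurations, and they are exchanged by reversing an arrow, which changes $\eta$. So $\eta$ takes one value on type $X$ and the opposite value on type $Y$.

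Finally, $\Psi_I(x)$ has weight $\deg x-b_1(G_I)$. Substituting in \eqref{eq:grading} gives $q=\mathrm{rank}\,V_I-2\deg x+|I|+n_+-2n_-$, which is the usual grading.
\end{proof}

\subsection{Reidemeister moves}
\label{ss:reid}

\begin{proposition}
\label{prop:reid}
If $T$ and $T'$ differ by a Reidemeister move, with the same coloring away from the move, then $\K(T)$ is homotopy equivalent to a shift of $\K(T')$ as a complex of modules. For an oriented move, the equivalence preserves the normalized gradings.
\end{proposition}

\begin{proof}
By \eqref{eq:glue}, we may assume that $Q$ is the disc containing the move.

For the first move, the crossing edge is a loop or a pendant edge. One state gives the module $P$ of the straight arc, and the other gives $P$ tensored with an exterior algebra on one generator. The differential is split injective or split surjective, and one copy of $P$ survives.

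For the second move, there is one additive edge $e$ and one subtractive edge $f$. Indexing modules by the crossing edges which are present, the complex is
\[
\F_{\{f\}}\longrightarrow\F_{\{e,f\}}\oplus\F_{\emptyset}\longrightarrow\F_{\{e\}}.
\]
The edges are either parallel or in series. If they are parallel, then $\F_{\{e,f\}}=\F_{\{f\}}\oplus(e-f)\F_{\{f\}}$. The map $i_e$ is an isomorphism onto the first summand, and $j_f$ is an isomorphism on the second. Cancelling these leaves $\F_\emptyset$.

If they are in series, let $v$ be the middle vertex and $u$ the other end of $e$. Then $\F_\emptyset=P\oplus(v-u)P$, where $P$ is the module of the graph without $v$. The component of $j_f$ in the second summand is an isomorphism, and $i_e$ is an isomorphism on the first summand. Cancelling these leaves $\F_{\{e,f\}}$. In all cases so far, the surviving summand is the one that survives in Khovanov's proof. The grading formula at the end of the last proof shows that normalized gradings are preserved.

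For the third move, regard the top strand as passing over a crossing $x$. Resolving $x$ expresses the two complexes as cones of maps $g:\K(T_0)\to\K(T_1)$ and $g':\K(T'_0)\to\K(T_1')$. The diagrams $T_i$ and $T_i'$ are related by isotopy and second moves, so their complexes are equivalent.

Now $T$ is obtained from a diagram whose only crossing is $x$ by attaching two crossings along the boundary. By the second move and \eqref{eq:glue}, attaching a crossing is an autoequivalence of the homotopy category. So $g$ is the image of a map $i_e$ or $j_e$ under an autoequivalence. By Lemma \ref{lem:hom}, the graded group of homotopy classes from $\K(T_0)$ to $\K(T_1)$ lies in one homological degree, and $g$ generates its lowest-weight part. The same is true of $g'$. Thus $g$ and $g'$ correspond up to sign, and their cones are equivalent. For one value of $i$ the diagrams $T_i$ and $T_i'$ are isotopic in the plane, and the move does not change $n_\pm$. So normalized gradings are preserved.
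\end{proof}

\subsection{Dehn colorings and wraps}
\label{ss:wraps}

A \emph{Dehn coloring} of a diagram assigns elements of an abelian group to its regions, subject to one rule: the sum of the values on the two sides of an over-strand is the same before and after each crossing. Labeling each arc by this sum gives a Fox coloring. The next lemma is a form of the module structure of \cite{MW2}.

\begin{lemma}
\label{lem:dehn}
Let $D$ be a colored diagram on $S^2$. There is a Dehn coloring $\nu$ with values in the homotopy classes of odd endomorphisms of $\K(D)$, such that $\nu(R)-\nu(R')$ is multiplication by $R-R'\in\widetilde H_0$ for all black regions $R$ and $R'$.
\end{lemma}

\begin{proof}
Multiplication by a difference of black regions, and contraction with a cochain on the Tait graph, commute with each $i_e$ and anticommute with each $j_e$. So they are odd chain maps. For a crossing $e$, let $H$ be the even operator which removes $\theta_e$ and applies $j_e$ if $e$ is additive, or $i_e$ if $e$ is subtractive. Lemma \ref{lem:basic} gives
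\begin{equation}
\label{eq:homotopy}
dH-Hd=\begin{cases}\partial e\wedge(-)+e^\vee&\text{if $e$ is additive},\\ \partial e\wedge(-)-e^\vee&\text{if $e$ is subtractive}.\end{cases}
\end{equation}
Fix one base region of each color. For a black region $R$, let $\nu(R)$ be multiplication by its difference with the base. For a white region $R$, let $\nu(R)$ be contraction with the winding number of cycles about $R$, relative to the base. The values of the white regions to the left and right of $e$ then differ by $e^\vee$, with a sign fixed by the convention for winding numbers.

Draw the over-strand horizontally. If the black corners are northeast and southwest, the Dehn relation says that $\partial e$ equals left minus right. If they are northwest and southeast, it says that $\partial e$ equals right minus left. One of these cases is additive and the other is subtractive. So, for one of the two conventions for winding numbers, \eqref{eq:homotopy} gives the Dehn relation at every crossing.
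\end{proof}

Let $\id$ denote the diagram of $2n$ radial strands in an annulus, so that $\K(\id)\delta=A$ as a bimodule. For a sign $\varepsilon$, let $\K(\id)^\varepsilon$ be obtained by precomposing one of the two actions with $\varepsilon^w$. We call an orientation of $2n$ parallel strands \emph{balanced} if $n$ of them point each way.

\begin{proposition}
\label{prop:rigid}
Let $\beta$ be a colored pure braid diagram in an annulus, with the same coloring at both ends. Suppose that, for every crossingless matching $a$, the tangle $\beta\cup a$ in the disc is isotopic to $a$ relative to the boundary. Then $\K(\beta)$ is quasi-isomorphic to a shift of $\K(\id)^\varepsilon$ for a sign $\varepsilon$. For a balanced orientation, there is no shift in the normalized gradings.

If $0\neq y\in B$, then $\varepsilon$ is determined by the relation $y^{\mathrm{out}}=\varepsilon y^{\mathrm{in}}$ between the two multiplication operators on the homology of the summand with caps $(o,o)$.
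\end{proposition}

\begin{proof}
The functor $\Phi:=\K(\beta)\delta\otimes_A-$ is an autoequivalence of the homotopy category of bounded complexes of projectives, with inverse given by $\beta^{-1}$. By \eqref{eq:glue} and Proposition \ref{prop:reid}, it takes each $P_a$ to a shift of itself. The group $\Hom_A(P_a,P_b)$ is nonzero and of finite rank, and $\Phi$ preserves it with its bigrading. So the shifts for $a$ and $b$ are equal.

It follows that $\K(\beta)\delta$ has homology in a single degree, and is quasi-isomorphic to that homology. As a left module, the homology is a shift of $A$. The right action is twisted by the automorphism that $\Phi$ induces on morphisms, so Proposition \ref{prop:aut} proves the first claim.

A balanced orientation extends over some matching $a$. The oriented Reidemeister moves for this matching show that the normalized shift is zero. Finally, the summand $(o,o)$ of $\K(\id)^\varepsilon$ is $\Lambda B$, on which the two operators are $y$ and $\varepsilon y$.
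\end{proof}

\begin{definition}
A \emph{wrap} is an annular braid diagram in which all strands but one are radial, and the remaining strand spirals once around the annulus in either direction. It is an \emph{over-wrap} if this strand passes over all the others, and an \emph{under-wrap} if it passes under all the others.
\end{definition}

The two ends of a wrap have opposite colorings. The inverse of a wrap is a wrap of the same kind.

\begin{corollary}
\label{cor:wrap}
Let $n\ge3$, and let $\beta$ be a product of two wraps on $2n$ strands, with either coloring. Then $\K(\beta)$ is quasi-isomorphic to a shift of $\K(\id)^\varepsilon$, where $\varepsilon=1$ if the wraps are of the same kind and $\varepsilon=-1$ otherwise. For a balanced orientation, there is no shift.
\end{corollary}

\begin{proof}
When the inner circle is filled with a tangle, a spiral lying above or below everything can be pulled across the disc. So Proposition \ref{prop:rigid} applies.

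The white boundary arcs divide the strands into $n$ disjoint adjacent pairs. Since $n\geq3$, some pair contains neither spiraling strand. The two strands of this pair and the two spirals cut out a $3\times3$ grid of regions, whose rows are separated by the spirals. Write $\nu_1,\nu_2,\nu_3$ for the Dehn values in one row, and $\nu_1',\nu_2',\nu_3'$ for those in the next.

Across an over-wrap, the Dehn relations say that $\nu_i+\nu_i'$ is independent of $i$. So $\nu_3'-\nu_1'=-(\nu_3-\nu_1)$. Across an under-wrap, they say that $\nu_i+\nu_{i+1}=\nu_i'+\nu_{i+1}'$. So $\nu_3'-\nu_1'=\nu_3-\nu_1$. In the first and last rows, $\nu_3-\nu_1$ is the operator $y^{\mathrm{in}}$ or $y^{\mathrm{out}}$, where $y$ is the difference of the two neighboring black arcs. The result follows from Lemma \ref{lem:dehn}.
\end{proof}

\section{The invariant of links in $\#^r(S^2\times S^1)$}
\label{s:invariant}

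We define the complex of a link in Subsection \ref{ss:def}, prove isotopy invariance in Subsection \ref{ss:isotopy}, and finish the proof of Theorem \ref{thm1} in Subsection \ref{ss:diffeo}.

\subsection{The Hochschild complex of a diagram}
\label{ss:def}

Write $M_r$ as the double of a genus $r$ handlebody $U$ with boundary $\Sigma$:
\[
M_r=U^+\cup\big(\Sigma\times[-1,1]\big)\cup U^-.
\]
Links in $\Sigma\times[-1,1]$ are represented by diagrams on $\Sigma$. A \emph{cut system} is a finite collection of disjoint curves on $\Sigma$ bounding discs which cut $U$ into balls. Parallel and trivial curves are allowed. The system is \emph{minimal} if it has $r$ curves.

A colored diagram $D$ on $\Sigma$ is \emph{adapted} to a cut system if every curve meets it, transversely and away from crossings. Each curve is then a marked circle, and $D$ is cut into diagrams $T_v$ on planar surfaces.

Let $\xi$ be a branched character of the link. The dual graph of the cut system is a core of $U^+$. After co-orienting the curves, represent the restriction of $\xi$ to this graph by a cocycle $\lambda=(\lambda_c)$ with values in $\Bbbk^\times$. Let $\Delta_c^{\lambda}$ be $\Delta_c\otimes\Bbbk$, with the action belonging to the positive side of $c$ precomposed with $\lambda_c^w$.

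\begin{definition}
The complex of an adapted colored diagram is
\[
C(D;\lambda):=\Big(\bigotimes_c\Delta_c^\lambda\Big)\Lo_{\bigotimes_c(A_c\otimes A_c)}\Big(\bigotimes_v\K(T_v)\Big).
\]
We write $\OKh(L,\xi)$ for its homology, graded by \eqref{eq:grading}. In that formula, $G_\emptyset$ is now the black part of the all-zero state on $\Sigma$.
\end{definition}

Concretely, append $\delta$ on one side of each curve. Then $\bigotimes_v\K(T_v)$ becomes a bimodule over $\bigotimes_cA_c$, and $C(D;\lambda)$ is its Hochschild complex, with one action twisted by $\bigotimes_c\lambda_c^w$. Hochschild degree counts negatively in $h$. This complex is bounded above, and free of finite rank in each homological degree. All modules involved are free over $\Z$, so the quasi-isomorphisms of Section \ref{s:tangles} remain so over $\Bbbk$.

For any graded module, multiplying elements of weight $p$ by $t^p$ is an isomorphism onto the same module with all actions twisted by $t^w$. Applied to $\Delta_c$, this shows that reversing the co-orientation of $c$ and inverting $\lambda_c$ does not change the complex. Applied to $\K(T_v)$, it shows that the complex depends only on the cohomology class of $\lambda$.

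\begin{lemma}
\label{lem:refine}
The homology of $C(D;\lambda)$ is unchanged by each of the following operations, provided that the diagram is colored and adapted before and after:
\begin{enumerate}[label=(\roman*)]
\item adding a curve to the cut system;
\item a Reidemeister move or isotopy of $D$ away from the curves;
\item pushing a crossing or a turnback across a curve.
\end{enumerate}
The gradings are preserved, up to a shift in (ii) if $D$ is unoriented.
\end{lemma}

\begin{proof}
A new curve $c$ separates a planar piece into two pieces, carrying diagrams $T$ and $T'$. We may assume that $\lambda_c=1$. The complex $\K(T)\otimes\K(T')$ is projective over $A_c\otimes A_c$, so its derived tensor product with $\Delta_c$ is the ordinary one. Thus (i) follows from \eqref{eq:glue}. Part (ii) is Proposition \ref{prop:reid}. For (iii), add a parallel curve on the other side of the crossing or turnback, and remove the original curve.
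\end{proof}

In particular, Corollary \ref{cor:wrap} has the following consequence.

\begin{lemma}
\label{lem:twowraps}
Suppose that $c$ meets $D$ in at least six points. Inserting two wraps next to $c$, and multiplying $\lambda_c$ by $-1$ for each over-wrap, changes the homology only by a shift. For a balanced orientation, there is no shift.
\end{lemma}

\begin{proof}
Add a curve parallel to $c$ so that the two wraps form a piece by themselves. Replace its complex by $\K(\id)^\varepsilon$, and transfer the twist to the adjacent copy of $\Delta_c$. This multiplies $\lambda_c$ by $\varepsilon$ a second time. Now remove the added curve.
\end{proof}

\subsection{Invariance under isotopy}
\label{ss:isotopy}

\begin{proposition}
\label{prop:isotopy}
Fix a minimal cut system $c_1,\dots,c_r$. Every link is isotopic to one with an adapted colored diagram. Up to a shift, the homology of $C(D;\lambda)$ depends only on the isotopy class of $(L,\xi)$. If $L$ is oriented and null-homologous, there is no shift.
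\end{proposition}

\begin{proof}
An isotopy may pass through diagrams which cannot be colored, or which miss some $c_i$. So we first enlarge the class of diagrams.

Let $Q$ be $\Sigma$ cut along the $c_i$. A \emph{precolored diagram} is a diagram on $\Sigma$, transverse to the curves, with a checkerboard coloring on $Q$. Since $[L]=0$ modulo $2$, each $c_i$ meets the diagram in an even number of points. So every transverse diagram has exactly two such colorings. Call $c_i$ \emph{bad} if the colors on its two sides disagree. Consider the following moves, each of which keeps the colors outside its support.
\begin{enumerate}[label=(\Roman*)]
\item A Reidemeister move or isotopy in $Q$.
\item Pushing a crossing or turnback across some $c_i$.
\item Inserting a wrap in a collar on one side of $c_i$, and multiplying $\lambda_{c_i}$ by $-1$ if it is an over-wrap.
\end{enumerate}

\emph{Step 1: every isotopy is a sequence of these moves.} Let $\Gamma^\pm$ be the core of $U^\pm$ with one vertex and one loop dual to each $c_i$. The complement of $\Gamma^+\cup\Gamma^-$ is $\Sigma\times\mathbb{R}$. A generic isotopy is therefore a sequence of moves (I) and (II), except at finitely many moments when an arc of $L$ passes through one of the loops.

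Slide such an arc along the loop to the disc bounded by $c_i$, and tilt it so that it crosses this disc. Its passage through the loop then inserts a wrap. This is an over-wrap for $\Gamma^+$ and an under-wrap for $\Gamma^-$. The number $\lambda_{c_i}$ is the value of $\xi$ on the loop of $\Gamma^+$. In the first case it is multiplied by the value of $\xi$ on a meridian, and in the second case it is unchanged. This is move (III).

\emph{Step 2: diagrams with enough strands.} Call a precolored diagram \emph{ample} if it meets each $c_i$ in at least six points. Given an ample diagram, insert an under-wrap next to each bad curve. The result is an adapted colored diagram of an isotopic link, with the same $\lambda$. We define the homology of the ample diagram to be the homology of this corrected diagram.

The side of $c_i$ on which we insert the wrap does not matter, by Lemma \ref{lem:refine}. Nor does the choice of under-wrap. Indeed, two choices $\tau$ and $\tau'$ satisfy $\tau'=\tau(\tau^{-1}\tau')$ up to Reidemeister moves, and Lemma \ref{lem:twowraps} removes the second factor.

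Now consider a move between ample diagrams. Invariance under (I), and under (II) at a curve which is not bad, is Lemma \ref{lem:refine}. For (II) at a bad curve, choose the correcting wrap on a strand which is not involved in the move. The spiral lies under everything else, so the crossing or turnback passes over it by a Reidemeister move, and Lemma \ref{lem:refine} applies again.

For (III), let $\tau$ be the inserted wrap. If $c_i$ was not bad, it becomes bad, and the corrected diagram gains $\tau$ and an under-wrap. This is the situation of Lemma \ref{lem:twowraps}. If $c_i$ was bad, then $\tau$ replaces the correcting under-wrap $\tau_0$. We write $\tau=\tau_0(\tau_0^{-1}\tau)$ and apply the same lemma.

\emph{Step 3: arbitrary precolored diagrams.} A \emph{finger} is made by pushing a short arc of the diagram along a path in $\Sigma$, over or under the strands that it meets. Adding a finger is a sequence of moves (I) and (II), none of which decreases the number of points on any $c_i$. So it does not change the homology of an ample diagram, or of an adapted colored diagram.

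Every precolored diagram becomes ample after adding a finger which crosses each $c_i$ three times. Any two choices give the same homology, because both can be turned into the diagram with both fingers. This defines the homology of every precolored diagram, and it agrees with $H(C(D;\lambda))$ for adapted colored diagrams.

A Reidemeister move or a move (II) takes place in a small disc, which the finger can avoid. An isotopy carries the finger along. For (III), let the finger cross the collar radially, passing under an over-wrap or over an under-wrap. In each case we obtain a move of the same type between ample diagrams, so the homology is unchanged.

\emph{Step 4: the choice of coloring.} Fill the boundary circles of $Q$ with discs to obtain a sphere. Take a small disc in $Q$ meeting the diagram in one arc. Sweep this arc once across the complement of the small disc, over all other strands, and return it to its starting position. By Step 1, this is a sequence of moves (I)--(III), and it ends at the original diagram.

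Every point of $Q$ outside the small disc is swept once, so the coloring is reversed. The arc passes over both boundary circles belonging to each $c_i$, so $\lambda_{c_i}$ changes sign twice. Hence the two colorings give the same homology.

Finally, if $L$ is oriented and null-homologous, the strands through each $c_i$ are balanced. So none of the steps shifts the normalized gradings.
\end{proof}

\subsection{Invariance under diffeomorphisms}
\label{ss:diffeo}

We use three classical facts. For the first two, see \cite{Hen}. The third is Laudenbach's theorem \cite{Lau}; see also \cite{BBP}.
\begin{enumerate}[label=(\alph*)]
\item Any two minimal cut systems of $U$ are related by isotopies and disc slides.
\item Every outer automorphism of $\pi_1(U)$ is induced by an orientation-preserving diffeomorphism of $U$.
\item An orientation-preserving diffeomorphism of $M_r$ which induces the trivial outer automorphism of $\pi_1$ is isotopic to a product of twists about the $r$ standard spheres.
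\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{prop:isotopy} gives an isotopy invariant for each minimal cut system. Suppose that two minimal systems differ by a disc slide. The new curve can be made disjoint from all the old ones, so both systems lie in a cut system with $r+1$ curves. Choose a colored diagram adapted to this larger system. Lemma \ref{lem:refine}(i) shows that the two invariants agree. Isotopic systems give the same invariant by Proposition \ref{prop:isotopy}. By (a), the invariant is independent of the cut system.

Let $f$ be an orientation-preserving diffeomorphism of $U$. Its double acts on $M_r$, and carries a diagram, cut system, and cocycle for $(L,\xi)$ to the same data for its image. The two complexes are isomorphic, so the homology is invariant under the double of $f$. The double of the twist about a meridian disc is the twist about the corresponding sphere. So by (b) and (c), every orientation-preserving diffeomorphism of $M_r$ is isotopic to such a double. This proves (1).

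For (2), choose a colored diagram meeting each $c_i$ in two points; inserting wraps at bad curves does not change these intersection numbers. Then $A_{c_i}=\Z$ for each $i$, and $C(D;\lambda)$ is the complex of the capped diagram on $S^2$, tensored with $\Bbbk$. Apply Proposition \ref{prop:ORS}.

For (3), the two smoothings of a crossing are adapted colored diagrams. We give them the same cocycle $\lambda$, which amounts to keeping $\xi$ fixed outside a ball around the crossing. The complex of the piece containing the crossing is a mapping cone, and hence so is $C(D;\lambda)$.
\end{proof}

\begin{example}
\label{eg:four}
Let $L\subset S^2\times S^1$ consist of four fibers. Then $C$ is the twisted Hochschild complex of $A_2$. There are two caps, namely $o$ and a single chord $e$. A basis of $A_2$ is given by the two idempotents and $i_e$, $j_e$, $i_ej_e$, $j_ei_e$. In Hochschild degree zero, $i_e$ and $j_e$ vanish, and the remaining relations are $i_ej_e=j_ei_e$ and $j_ei_e=\lambda\,i_ej_e$. So the top homology group is
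\[
\Bbbk^2\oplus\Bbbk/(1-\lambda).
\]
For the cover $T^3$, where $\lambda=1$, this is $\Z^3$. For the other branched double cover, where $\lambda=-1$, it is $\Z^2\oplus\Z/2$.
\end{example}

\section{Infinite twists and generic characters}
\label{s:twists}

Subsection \ref{ss:twists} computes the limit of odd Khovanov homology under twisting, and Subsection \ref{ss:failure} shows that this limit is not an invariant. Together they prove Theorem \ref{thm2}. We prove Theorem \ref{thm3} in Subsection \ref{ss:generic}.

\subsection{The stable homology}
\label{ss:twists}

Take a diagram in $S^2$ with $r$ boxes, the $i$th crossed by $2n_i$ vertical strands. We require a coloring in which the regions along the vertical sides of every box are white. This can always be arranged by sliding a strand over a box.

Replace each box by two holes, one at its top and one at its bottom, and glue the holes by a reflection. This gives an adapted colored diagram $D$ on $\Sigma$, representing the link $L\subset M_r$ of Theorem \ref{thm2}. We take $\Bbbk=\Z$, let $\xi$ be the branched character given by the checkerboard surface, for which $\lambda=1$, and put $C:=C(D;1)$. Let $\gamma_i$ be multiplication by the difference between the leftmost black arcs at the top and at the bottom of the $i$th box. These operators define the action of $\Lambda_r$ on $C$.

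Consider one box with $2n$ strands. Its boundary is a marked circle with algebra $\mathbb{A}:=A_{2n}$. The \emph{through-degree} of a crossingless tangle in the box is the number of arcs joining top to bottom. It is zero exactly when the corresponding cap has no chord joining top to bottom. Let $\pi\in\mathbb{A}$ be the sum of the idempotents of these caps. Such a cap is a pair of caps for $A=A_n$, so the definitions give
\begin{equation}
\label{eq:corner}
\pi\mathbb{A}\pi\cong A\otimes A\otimes\Lambda[\gamma].
\end{equation}

Let $\FT_{2n}$ be the right-handed full twist. With a balanced orientation, it has $2n^2$ negative crossings. Let $K_{n,m}$ be $\K(\FT_{2n}^m)$ with its homological degree lowered by $2mn^2$. We grade the complex of $L_m$ using this normalization in each box, and a fixed normalization outside the boxes. The next lemma is the odd version of an estimate in \cite{Roz,Wil}.

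\begin{lemma}
\label{lem:through}
There is a constant $N_n$ such that $K_{n,m}$ is homotopy equivalent to a bounded complex of sums of shifted modules $P_a$ with the following properties. All terms lie in degrees at most $N_n$, and all terms of positive through-degree lie in degrees at most $N_n-2m$.
\end{lemma}

\begin{proof}
Put $N_0:=0$ and $N_n:=N_{n-1}+2n(2n-1)+2$. We use induction on $n$ and then on $m$, the case $m=0$ being clear.

Resolving the last full twist writes $K_{n,m+1}$ as an iterated cone of the complexes of $\FT_{2n}^m\cdot t$, where $t$ runs over the states of $\FT_{2n}$. The all-zero state is the identity tangle. It contributes $K_{n,m}$ with degrees lowered by $2n^2\geq2$, which satisfies the bounds for $m+1$.

Any other state lies in degree at most $2n(2n-1)$ and has through-degree $2p<2n$. Write $t=uv$, where $u$ consists of cups and $2p$ through strands. Then $\FT_{2n}^m\,u$ is isotopic to $u\,\FT_{2p}^m$. Using a balanced orientation, Proposition \ref{prop:reid} shows that this isotopy respects our homological normalizations. If $p=0$, the result is a crossingless tangle of through-degree zero. If $p>0$, apply the inductive hypothesis to $K_{p,m}$, and note that attaching $u$ and $v$ cannot increase through-degree. In both cases, all terms lie in degrees at most $N_n-2$, and those of positive through-degree lie in degrees at most $N_n-2-2m$.
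\end{proof}

\begin{lemma}
\label{lem:fulltwist}
As a complex of modules over \eqref{eq:corner}, $\pi K_{n,m}$ is quasi-isomorphic to $\K(\id)$ with $\gamma$ acting by zero, up to a shift in weight.
\end{lemma}

\begin{proof}
As a complex of $A\otimes A$-modules, $\pi K_{n,m}$ is the complex of $\FT_{2n}^m$ drawn in an annulus. A full twist attached to a matching can be undone by rotating the matching. So by Proposition \ref{prop:rigid}, the homology lies in degree zero and is a weight shift of $\K(\id)^\varepsilon$. It remains to show that $\varepsilon=1$ and that $\gamma$ acts by zero on homology.

Cap off the top and bottom, and apply Lemma \ref{lem:dehn}. Let $\nu_0,\dots,\nu_{2n}$ be the values of the regions along the bottom of the box, and let $x_p=\nu_{p-1}+\nu_p$ be the Fox colors of the strands. The left and right regions are the same region of the closed diagram, so
\[
\sum_p(-1)^px_p=\nu_{2n}-\nu_0=0.
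\]
The full twist conjugates each meridian by the product of all the meridians. On Fox colors, this adds $\pm2\sum_p(-1)^px_p=0$. So the Fox colors at the top and bottom agree. Since $\nu_0$ is shared, the region values agree too. Thus the difference between any black arc at the top and the corresponding arc at the bottom acts by zero on homology. This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, except for (3)]
Let $T$ be the part of the diagram outside the boxes. By \eqref{eq:glue} and Proposition \ref{prop:ORS}, the reduced odd complex of $L_m$ is the tensor product of $\K(T)\delta$ with the complexes $K_{n_i,m}$ over the algebras $\mathbb{A}_i$. The $K_{n_i,m}$ are complexes of projectives, so this is also the derived tensor product.

For one box, consider the natural map
\[
\mathbb{A}\pi\Lo_{\pi\mathbb{A}\pi}\pi K\longrightarrow K,
\]
where $K$ is the complex provided by Lemma \ref{lem:through}. The corresponding map is an isomorphism for each $P_a$ of through-degree zero, and hence for the subcomplex of $K$ in degrees greater than $N_n-2m$. Derived tensor products do not raise homological degree. So the cone of the map has homology in degrees at most $N_n-2m$, and both sides have homology in degrees at most $N_n$.

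Replace $K_{n_i,m}$ by the left-hand side in each box in turn. This changes the homology of the total complex only in degrees at most $N-2m$, for a constant $N$ independent of $m$. By \eqref{eq:corner} and Lemma \ref{lem:fulltwist}, the resulting complex is the derived tensor product of $\K(T)\delta\,\pi$ with the diagonal modules $\K(\id)$, over $\bigotimes_i(A_{n_i}\otimes A_{n_i})\otimes\Lambda_r$. Here $\pi$ is taken in every box, and $\Lambda_r$ acts trivially on the diagonal modules. Taking the tensor product over the arc algebras first gives $C\Lo_{\Lambda_r}\Z$. This proves the main statement.

For (1), define $\widehat A$ and $\widehat\K$ by the formulas of Sections \ref{s:algebra} and \ref{s:tangles}, with $H_0$ in place of $\widetilde H_0$. Then $\widehat A$ is an associative model of the unreduced odd arc algebra. Let $x$ be the class of the leftmost black arc at the top. We have
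\[
\widehat A=A\otimes\Lambda[x],\qquad
\widehat A\otimes\widehat A=A\otimes A\otimes\Lambda[\gamma]\otimes\Lambda[x],\qquad
\widehat\K(T)=\K(T)\otimes\Lambda[x],
\]
where $T$ is now regarded as a diagram in an annulus. The last module is induced from $A\otimes A\otimes\Lambda[\gamma]$, and $\gamma$ acts by zero on the diagonal bimodule $\widehat A$. Therefore
\[
\HH_\bullet\big(\widehat A,\widehat\K(T)\delta\big)\cong\Lambda[x]\otimes H\big(C\Lo_{\Lambda[\gamma]}\Z\big).
\]
Unreduced odd Khovanov homology is the sum of two shifted copies of the reduced homology \cite{ORS}. This proves (1).

For (2), the proof of the main statement also applies over $\Z/2$, where odd and even Khovanov homology agree \cite{ORS}. Willis \cite{Wil} defines the homology of $L$ as the stable limit of the Khovanov homology of the $L_m$ in high homological degrees. This proves (2).
\end{proof}

\subsection{The stable homology is not an invariant}
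\label{ss:failure}

\begin{proof}[Proof of Theorem \ref{thm2}(3)]
Let $T_0$ consist of two vertical strands and a disjoint circle. Let $T_1$ consist of two vertical strands and a circle linking both, which passes over them along its upper arc and under them along its lower arc. In $S^2\times S^1$, the circle of $T_1$ bounds a disc in the back of the sphere. So both tangles close to the same link $L$, consisting of two fibers and a split unknot. The sphere twist about the axis through the two fibers preserves $L$ and exchanges its two branched double covers. Hence the two pairs $(L,\xi)$ are diffeomorphic as well.

Here $A=\Z$, so $C$ is the complex of the diagram capped at the top and bottom. For $T_0$ it has rank two, and $\gamma=0$ because the top and bottom black arcs lie in the same region. So $H(C\Lo_{\Lambda[\gamma]}\mathbb{Q})$ is infinite-dimensional.

For $T_1$, the Tait graph is a $4$-cycle. Its vertices are the black regions $t$ and $b$ at the top and bottom, and the regions $\ell$ and $\ell'$ inside the circle to the left and right of the strands. We have $\gamma=t-b$. Let $z$ be the white region inside the circle, and give the outer white region the Dehn value $0$. The relations at the two crossings on the boundary of $\ell$ are
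\[
\nu(\ell)=\nu(t)+\nu(z),\qquad\nu(\ell)+\nu(z)=\nu(b).
\]
So $\gamma$ is homotopic to multiplication by $2(\ell-b)$.

A second Reidemeister move in series removes $t$ and identifies $\ell$ with $\ell'$. A second Reidemeister move in parallel then removes the two remaining edges. The regions $\ell$ and $b$ meet the complement of the disc of each move, so both equivalences commute with multiplication by $\ell-b$. Hence $H(C)\cong\Lambda[\ell-b]$, in a single homological degree, with $\gamma$ acting as $2(\ell-b)$. Over $\mathbb{Q}$ this is a free $\Lambda[\gamma]$-module of rank one. So $H(C\Lo_{\Lambda[\gamma]}\mathbb{Q})$ is one-dimensional.
\end{proof}

Over $\Z/2$, the operator $\gamma$ acts by zero on homology for both tangles, as the invariance of Rozansky-Willis homology requires.

\subsection{Generic characters}
\label{ss:generic}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take a colored diagram on the torus, adapted to one curve $c$. The hypothesis on $\xi$ says that $\lambda=\lambda_c$ is not a root of unity. By the long exact sequence, it suffices to treat crossingless diagrams.

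If such a diagram can be isotoped off $c$, then it can be made to meet $c$ in two points, and Theorem \ref{thm1}(2) applies. Otherwise, isotope it so that cutting along $c$ gives $2n$ disjoint arcs crossing the annulus, together with some small circles. Each circle tensors the complex with a group of rank two, so we may discard the circles. The bimodule of the arcs is $A$, twisted by an automorphism $\rho$ which comes from a rotation of $[n]$. In particular $\rho^n=1$. So the homology is $\HH_\bullet(A,A_\varphi)$ over $\Bbbk$, where $\varphi=\lambda^w\rho$.

Any automorphism $\varphi$ acts as the identity on $\HH_\bullet(A,A_\varphi)$, a homotopy being given by the twisted Connes operator (see \cite{BPW}). Therefore $\varphi^n=\lambda^{nw}$ acts as the identity. Since $\lambda$ is not a root of unity, the homology is supported in weight zero.

It remains to bound this part. Give an element $x\in\F(a\cup b)\delta_b$ the degree $2w(x)+|a|-|b|$. This is an algebra grading, and it is preserved by $\rho$. The least degree on this summand is
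\[
|a|+|b|-2\,b_1(a\cup b).
\]
Now $H_1(a\cup b)$ is the intersection in $B$ of the subgroups spanned by the boundaries of the edges of $a$ and of $b$. These subgroups have ranks $|a|$ and $|b|$. So the least degree is nonnegative, and it is zero only when $a$ and $b$ have the same components, in which case $P_a\cong P_b$.

Thus $A$ is nonnegatively graded, and its degree zero part $A^0$ is a product of matrix algebras. Since $A^0$ is separable, we may compute with the normalized Hochschild complex relative to $A^0$. This complex is finite-dimensional in each degree, and on it the degree equals $2w$. So the homology in weight zero is finite-dimensional.
\end{proof}

\begin{remark}
The grading in the last paragraph shows, for any $r$ and any field $\Bbbk$, that $\OKh(L,\xi)$ is finite-dimensional in each quantum degree. Its graded Euler characteristic does not depend on $\lambda$ or on the field. By Theorem \ref{thm2}(2), it equals $(q+q^{-1})^{r-1}$ times the Euler characteristic of Rozansky-Willis homology, up to a signed power of $q$. For null-homologous links, the latter is the evaluation of $L$ in the Kauffman bracket skein module of $M_r$ \cite{Wil}.
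\end{remark}

\end{document}
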